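\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Hil}{\mathfrak{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tensor}{\mathbin{\hat{\otimes}}}

\title{An elementary proof that $\B(\ell^p)$ is never amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of V.\ Runde's theorem that $\B(\ell^p(E))$ is not
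amenable if $p \in (1,\infty)$ and $E$ is a non-zero $\LL^p$-space. We test an
approximate diagonal against two permutation operators and reach a contradiction
by counting the edges of a forest. The proof needs neither property $(T)$, nor
the non-commutative Mazur map, nor $p$-summing norms, nor any transfer of
amenability between algebras. It also works for $p = 1,\infty$ and, if
$p < \infty$, shows that $\B(X)$ is not amenable for any infinite-dimensional
$\LL^p$-space $X$.
\end{abstract}

\section*{Introduction}

When B.\ E.\ Johnson introduced amenable Banach algebras in \cite{Joh1}, he asked
whether the algebra $\B(X)$ of all bounded operators on an infinite-dimensional
Banach space $X$ can be amenable. The space of S.\ A.\ Argyros and R.\ G.\ Haydon
(\cite{AH}) shows that it can. For the spaces $\ell^p$, the answer is negative,
but this took almost forty years to establish.

The case $p=2$ was settled through the theory of nuclear $C^\ast$-algebras
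(\cite{Was}, \cite{Con}). Much later, C.\ J.\ Read dealt with $\B(\ell^1)$ and,
for $p \neq 2$, with the $\ell^\infty$-sum of the algebras $\B(\ell^p_n)$
(\cite{Rea}). G.\ Pisier recast Read's argument in terms of expanders
(\cite{Pis}), and N.\ Ozawa treated $p=1,2,\infty$ together by means of Kazhdan's
property $(T)$ (\cite{Oza}). The remaining exponents are covered by the main
result of V.\ Runde's paper (\cite[Theorem 4.4]{Run}):
\begin{quote}
\textit{If $p \in (1,\infty)$ and $E$ is a non-zero $\LL^p$-space, then
$\B(\ell^p(E))$ is not amenable.}
\end{quote}

Runde first applies two theorems from \cite{DR} to pass from $\B(\ell^p(E))$ to
$\ell^\infty(\K(\ell^2 \oplus \ell^p))$, where $\K$ stands for the compact
operators. He then uses the asymptotics of the $p$-summing norms of Euclidean
spaces to produce almost invariant matrices of bounded rank. These are excluded by
Ozawa's argument, which rests on property $(T)$ for
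$\operatorname{SL}(3,\mathbb{Z})$ and on the uniform continuity of the
non-commutative Mazur map. Since then, Y.\ Choi has found a short proof for
$\B(L^1[0,1])$, which is specific to $p=1$ (\cite{Cho}). A short proof of Runde's
theorem, and of its extension to all infinite-dimensional $\LL^p$-spaces, is
proposed in the preprint \cite{DN}. It is deduced, however, from a hereditary
property of amenability that fails as stated; see the last remark of this paper.

We shall work directly in $\B(\ell^p(E))$ and use none of these tools. Two
permutations of the coordinates are chosen so that they describe finite
$4$-regular graphs without short cycles. An approximate diagonal gives rise to
almost invariant functions on these graphs. If $p \neq 2$, then H\"older's
inequality and an average over signs bound these functions in $\ell^\sigma$ for
some $\sigma < 1$. This forces most of their mass onto sets of bounded size. Such
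sets span forests, and a function supported on a forest is far from invariant. If
$p=2$, a polar decomposition yields an almost invariant function on the
$4$-regular tree, and the same count of edges applies.

Several ingredients have a history. Testing a diagonal against a few permutations
is the strategy of \cite{Rea} and \cite{Pis}. The functions $f_n$ in
Proposition \ref{pnot2} are a local version of the diagonals of the matrices used
in \cite{Oza} and \cite{Run}. Large girth replaces expansion here much as it does
in R.\ Willett's work on property A (\cite{Wil}). The argument for $p=2$ is a
stripped-down form of the classical one: it combines S.\ Wassermann's use of the
finite quotients of a free group (\cite{Was}) with the idea of extracting an
invariant mean from amenability and a trace (\cite{Bun}, \cite{Con}). The main new
point is the $\ell^\sigma$-estimate of Lemma \ref{matrix}, together with its use
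inside finite-dimensional subspaces.

\section{Amenability and almost invariant tensors}

We write $\otimes$ for the algebraic tensor product. The projective norm of a
tensor is the infimum of $\sum_k \|a_k\| \|b_k\|$ over its representations as a
finite sum $\sum_k a_k \otimes b_k$, and $\Tensor$ denotes the completion in this
norm. For a Banach algebra $\A$, we put $x(a \otimes b)y := xa \otimes by$ and
$\Delta(a \otimes b) := ab$. Johnson's characterization from \cite{Joh2} will serve
as our definition.

\begin{definition} \label{amdef}
A Banach algebra $\A$ is \emph{amenable} if there is a bounded net $(d_\alpha)$ in
$\A \Tensor \A$ such that $x d_\alpha - d_\alpha x \to 0$ and
$(\Delta d_\alpha) x \to x$ for all $x \in \A$.
\end{definition}

Let $\F$ be the free group on two generators $s$ and $t$. Whenever $\F$ acts by
bounded operators on a normed space, we define a continuous seminorm on that space
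by
\[
  \delta(v) := \| s \cdot v - v \| + \| t \cdot v - v \|.
\]
If $\A$ is unital and $g \mapsto u_g$ is a homomorphism from $\F$ into its group of
invertible elements, we let $\F$ act on $\A \Tensor \A$ by
$g \cdot d := u_g d u_g^{-1}$.

\begin{lemma} \label{amlem}
In this situation, suppose that $\A$ is amenable. Then, for each $\epsilon > 0$,
there is $d \in \A \otimes \A$ with $\Delta d = 1$ and $\delta(d) < \epsilon$.
\end{lemma}
\begin{proof}
We have $\delta(d_\alpha) \to 0$ and $\Delta d_\alpha \to 1$. By density, there is
$d' \in \A \otimes \A$ for which $\delta(d')$ and $\| 1 - \Delta d' \|$ are as small
as we please. Take $d := d' + (1 - \Delta d') \otimes 1$.
\end{proof}

\section{The free group and its finite quotients}

Let $G$ be a quotient of $\F$. Its \emph{Cayley graph} has vertex set $G$ and, for
each $i \in G$ and $g \in \{s,t\}$, one edge joining $i$ to $gi$. Every vertex has
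degree four; loops and double edges count as cycles. The group $\F$ acts on
$\ell^1(G)$ by $(g \cdot f)(i) := f(g^{-1}i)$. For a function $f$, we always take
$\delta(f)$ with respect to the $\ell^1$-norm, so that $\delta(f)$ is the sum of
$|f(i) - f(gi)|$ over all edges.

For each $m \in \N$, fix a finite quotient $G_m$ of $\F$ in which no non-empty
reduced word of length at most $m$ becomes trivial. The Cayley graph of $G_m$ then
has no cycle of length at most $m$. To obtain such a quotient, consider the set of
reduced words of length at most $m$. Left multiplication by $s$ and by $t$ are
partially defined injections of this finite set. Extend them to permutations, and
let $G_m$ be the group these generate. A reduced word $w$ of length at most $m$
then moves the empty word to $w$.

We write $\| f \|_\sigma := ( \sum_i |f(i)|^\sigma )^{1/\sigma}$ also for
$\sigma \in (0,1)$. For such $\sigma$, the subadditivity of $x \mapsto x^\sigma$
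gives
\begin{equation} \label{quasi}
  \| f \|_1 \leq \| f \|_\sigma
  \qquad\text{and}\qquad
  \Big\| \sum_{k=1}^r f_k \Big\|_\sigma
  \leq r^{1/\sigma} \sum_{k=1}^r \| f_k \|_\sigma .
\end{equation}

\begin{lemma} \label{forest}
The following hold:
\begin{enumerate}[\rm (i)]
\item if $G$ is a quotient of $\F$ and the support of $f \in \ell^1(G)$ contains no
cycle of the Cayley graph, then $\| f \|_1 \leq \frac{1}{2} \delta(f)$;
\item if $m \in \N$ and $\sigma \in (0,1)$, then
\[
  \| f \|_1 \leq \tfrac{1}{2} \delta(f) + m^{1 - 1/\sigma} \| f \|_\sigma
  \qquad (f \in \ell^1(G_m)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
As $\delta(|f|) \leq \delta(f)$, we may suppose that $f \geq 0$ and $f \neq 0$.

(i) For $\tau > 0$, the finite set $A_\tau := \{ f > \tau \}$ spans a forest, which
has at most $|A_\tau|$ edges. Hence at least
$4|A_\tau| - 2|A_\tau| = 2|A_\tau|$ edges have exactly one endpoint in $A_\tau$.
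The edge joining $i$ to $gi$ has this property for $\tau$ in an interval of length
$|f(i) - f(gi)|$. Integrating over $\tau$, we obtain $\delta(f) \geq 2 \| f \|_1$.

(ii) Put $\tau := m^{-1/\sigma} \| f \|_\sigma$ and $h := \max\{ f - \tau, 0 \}$.
Since $\sum_i f(i)^\sigma = m \tau^\sigma$, the support of $h$ has at most $m$
points and so contains no cycle. By (i), we have
$\| h \|_1 \leq \frac{1}{2} \delta(h) \leq \frac{1}{2} \delta(f)$. Moreover,
$f - h = \min\{ f, \tau \} \leq \tau^{1-\sigma} f^\sigma$, so that
$\| f - h \|_1 \leq m\tau = m^{1 - 1/\sigma} \| f \|_\sigma$.
\end{proof}

\section{The non-existence of almost invariant tensors}

Let $\Omega$ be the disjoint union of the sets $G_m$, and let $p \in [1,\infty]$.
Throughout this section,
\[
  X = \ell^p(\Omega) \oplus_p Z
\]
for some Banach space $Z$. For $i \in \Omega$, let $e_i \in X$ and
$e_i^\ast \in X^\ast$ be the corresponding unit vector and coordinate functional.
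For $g \in \F$, let $u_g \in \B(X)$ be the isometry that acts by translation on
each $\ell^p(G_m)$ and as the identity on $Z$. Thus
\begin{equation} \label{perm}
  u_g^{-1} e_i = e_{g^{-1}i}
  \qquad\text{and}\qquad
  e_i^\ast \circ u_g = e^\ast_{g^{-1}i}
  \qquad (g \in \F, \, i \in \Omega).
\end{equation}
Our aim is to show that the conclusion of Lemma \ref{amlem} fails for these
operators if $X$ belongs to the following class, introduced in \cite{LP}.

\begin{definition}
Let $\lambda \geq 1$. A Banach space is an \emph{$\LL^p_\lambda$-space} if each of
its finite-dimensional subspaces lies in a subspace $Y$ for which there are
$M \in \N$ and an isomorphism $S \colon \ell^p_M \to Y$ with
$\| S \| \| S^{-1} \| \leq \lambda$. It is an \emph{$\LL^p$-space} if this holds for
some $\lambda$.
\end{definition}

We begin with an estimate for finite matrices. What matters is that the bound does
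not involve $M$ and that $\sigma < 1$. The exponent conjugate to $p$ is denoted by
$p'$.

\begin{lemma} \label{matrix}
Let $p \in [1,\infty] \setminus \{2\}$, let $q := \min\{p,p'\}$, and define
$\sigma \in (0,1)$ by $\frac{1}{\sigma} = \frac{1}{q} + \frac{1}{2}$. Let
$a = [a_{in}] \colon \ell^p_M \to \ell^p_N$ and
$b = [b_{ni}] \colon \ell^p_N \to \ell^p_M$ be linear maps. Then
\[
  \sum_{n=1}^M \big\| (a_{in} b_{ni})_{i=1}^N \big\|_\sigma
  \leq N \| a \| \| b \|.
\]
\end{lemma}
\begin{proof}
Replacing $(a,b,p)$ by $(b^{\mathsf T}, a^{\mathsf T}, p')$ changes neither side, so
we may suppose that $p > 2$ and $q = p'$. Put
$\alpha_n := ( \sum_i |a_{in}|^q )^{1/q}$ and
$\beta_n := ( \sum_i |b_{ni}|^2 )^{1/2}$. By H\"older's inequality, first in $i$ and
then in $n$, the left hand side is at most
\[
  \sum_{n=1}^M \alpha_n \beta_n \leq \| \alpha \|_q \| \beta \|_p.
\]
Each of the $N$ rows of $a$ has $\ell^q$-norm at most $\| a \|$, so that
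$\| \alpha \|_q \leq N^{1/q} \| a \|$. Let $\mathbb{E}$ denote the average over all
$\omega \in \{-1,1\}^N$. Then $\beta_n^2 = \mathbb{E} |(b\omega)_n|^2$, and the
triangle inequality in $\ell^{p/2}_M$ yields
\[
  \| \beta \|_p^2 = \big\| \mathbb{E} |b\omega|^2 \big\|_{p/2}
  \leq \mathbb{E} \| b\omega \|_p^2 \leq N^{2/p} \| b \|^2 .
\]
As $N^{1/q} N^{1/p} = N$, the claim follows.
\end{proof}

\begin{remark}
The bound on $\alpha$ occurs in the proof of \cite[Lemma 2.1(i)]{Oza}, and the bound
on $\beta$ is a special case of the square function inequality of \cite{MZ}. Since
$q < 2$, they also give $\sum_n \| (a_{in})_i \|_2 \| (b_{ni})_i \|_2 \leq
N \|a\| \|b\|$. Remark 2.2 in the arXiv version of \cite{Oza} states, without proof,
that this last inequality can fail; the computation above shows that it holds.
\end{remark}

\begin{proposition} \label{pnot2}
Suppose that $p \neq 2$ and that $X$ is an $\LL^p_\lambda$-space. Then
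$\delta(d) \geq 2/\lambda$ for every $d \in \B(X) \otimes \B(X)$ with
$\Delta d = 1$.
\end{proposition}
\begin{proof}
Let $\epsilon > \delta(d)$, and fix finite representations
\[
  d = \sum_{k=1}^r a_k \otimes b_k
  \qquad\text{and}\qquad
  g \cdot d - d = \sum_l a_{g,l} \otimes b_{g,l} \quad (g \in \{s,t\})
\]
such that $\sum_{g,l} \| a_{g,l} \| \| b_{g,l} \| < \epsilon$. Let $\sigma$ be as in
Lemma \ref{matrix}.

Fix $m \in \N$, and put $N := |G_m|$. Choose a subspace $Y$ of $X$ that contains the
finitely many vectors $b_k e_i$ and $b_{g,l} e_i$ with $i \in G_m$, along with an
isomorphism $S \colon \ell^p_M \to Y$ satisfying $\| S \| \| S^{-1} \| \leq \lambda$.
Let $y_1, \ldots, y_M$ be the images under $S$ of the unit vectors, and let
$y_1^\ast, \ldots, y_M^\ast \in X^\ast$ be any extensions of the coordinate
functionals of this basis of $Y$. Define linear maps
$\Theta_n \colon \B(X) \otimes \B(X) \to \ell^1(G_m)$ by
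\[
  \Theta_n(a \otimes b)(i)
  := \langle a y_n, e_i^\ast \rangle \langle b e_i, y_n^\ast \rangle
  \qquad (n = 1, \ldots, M, \ i \in G_m).
\]
By (\ref{perm}), each $\Theta_n$ commutes with the actions of $\F$. If
$b e_i \in Y$ for all $i \in G_m$, then
\begin{equation} \label{theta}
  \sum_{n=1}^M \Theta_n(a \otimes b)(i) = \langle ab e_i, e_i^\ast \rangle
  \qquad\text{and}\qquad
  \sum_{n=1}^M \| \Theta_n(a \otimes b) \|_\sigma \leq \lambda N \| a \| \| b \|.
\end{equation}
The identity comes from expanding $b e_i$ in the basis of $Y$. The inequality is
Lemma \ref{matrix} for $PaS$ and $S^{-1} b|_{\ell^p(G_m)}$, where
$P \colon X \to \ell^p(G_m)$ is the coordinate projection.

Put $f_n := \Theta_n(d)$. Since $\sum_k a_k b_k = 1$, the identity in (\ref{theta})
shows that $\sum_n f_n(i) = 1$ for all $i \in G_m$, whence
$\sum_n \| f_n \|_1 \geq N$. For $g \in \{s,t\}$, we have
$g \cdot f_n - f_n = \sum_l \Theta_n(a_{g,l} \otimes b_{g,l})$. The inequality in
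(\ref{theta}), combined with (\ref{quasi}), therefore gives
\[
  \sum_{n=1}^M \delta(f_n) \leq \lambda N \epsilon
  \qquad\text{and}\qquad
  \sum_{n=1}^M \| f_n \|_\sigma \leq C N,
\]
where $C := \lambda r^{1/\sigma} \sum_k \| a_k \| \| b_k \|$ does not depend on $m$.
Apply Lemma \ref{forest}(ii) to each $f_n$, sum over $n$, and divide by $N$:
\[
  1 \leq \frac{\lambda \epsilon}{2} + C m^{1 - 1/\sigma}.
\]
As $\sigma < 1$, letting $m \to \infty$ yields $\epsilon \geq 2/\lambda$.
\end{proof}

For $p = 2$, the exponent $\sigma$ would equal $1$. In this case, we let $m$ tend to
infinity at the outset and obtain a function on $\F$ itself.

\begin{proposition} \label{pis2}
Suppose that $p = 2$ and that $Z$ is a Hilbert space. Then $\delta(d) \geq 2$ for
every $d \in \B(X) \otimes \B(X)$ with $\Delta d = 1$.
\end{proposition}
\begin{proof}
Let $\phi$ be a weak$^\ast$ cluster point of the sequence of states
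\[
  \phi_m(x) := \frac{1}{|G_m|} \sum_{i \in G_m} \langle x e_i, e_i^\ast \rangle
  \qquad (x \in \B(X)).
\]
By (\ref{perm}), we have $\phi(u_g x u_g^\ast) = \phi(x)$. If $g \neq 1$, then $g$
fixes no point of $G_m$ for large $m$, so that $\phi(u_g) = 0$. Let $\Hil$ be the
Hilbert space obtained from the semi-inner product $(x|y) := \phi(xy^\ast)$ on
$\B(X)$, and let $[x]$ be the image of $x$ in $\Hil$. Then
$g \cdot [x] := [u_g x]$ defines a unitary action of $\F$ on $\Hil$, and the vectors
$[u_g]$ are orthonormal. Moreover, $xaa^\ast x^\ast \leq \|a\|^2 xx^\ast$ implies
\[
  \| [xa] \| \leq \| a \| \, \| [x] \| \qquad (a, x \in \B(X)).
\]

Write $d = \sum_{k=1}^r a_k \otimes b_k$. For finitely supported
$\xi = (\xi_1, \ldots, \xi_r) \in \ell^2(\F,\C^r)$, put
\[
  R\xi := \sum_{k=1}^r \sum_{g \in \F} \xi_k(g) [u_g a_k].
\]
By the previous paragraph, $\| R\xi \| \leq \sum_k \| a_k \| \| \xi_k \|_2$. So $R$
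extends to a bounded operator $\ell^2(\F,\C^r) \to \Hil$. It intertwines left
translation with the action on $\Hil$, and its range contains each $[a_k]$. Let
$R = W|R|$ be its polar decomposition. As both actions are unitary, the partial
isometry $U := W^\ast$ also intertwines them. Since $U^\ast U$ is the projection onto
the closure of the range of $R$, we have $U^\ast U [a_k] = [a_k]$ for all $k$.

Define a linear map $\Theta \colon \B(X) \otimes \B(X) \to \ell^1(\F)$ by
\[
  \Theta(a \otimes b)(g)
  := \big( (U[a])(g) \,\big|\, (U[b^\ast])(g) \big)_{\C^r}
  \qquad (g \in \F).
\]
By the Cauchy--Schwarz inequality,
$\| \Theta(a \otimes b) \|_1 \leq \| a \| \| b \|$, so that $\Theta$ is a contraction.
It commutes with the actions of $\F$ because $(b u_g^{-1})^\ast = u_g b^\ast$. Hence
$f := \Theta(d)$ satisfies $\delta(f) \leq \delta(d)$, while
\[
  \sum_{g \in \F} f(g)
  = \sum_{k=1}^r \big( U^\ast U [a_k] \,\big|\, [b_k^\ast] \big)
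  = \sum_{k=1}^r \phi(a_k b_k) = 1.
\]
The Cayley graph of $\F$ is a tree, so Lemma \ref{forest}(i) gives
$2 \leq 2 \| f \|_1 \leq \delta(f) \leq \delta(d)$.
\end{proof}

\section{The non-amenability of $\B(\ell^p(E))$}

It remains to put the spaces of interest into the form used in the previous section.

\begin{proposition} \label{general}
Let $p \in [1,\infty]$, and let $X$ be an $\LL^p$-space with a complemented subspace
isomorphic to $\ell^p$. Then $\B(X)$ is not amenable.
\end{proposition}
\begin{proof}
Neither hypothesis nor conclusion is affected by an equivalent renorming. As $\Omega$
is countably infinite, we may thus suppose that $X = \ell^p(\Omega) \oplus_p Z$. For
$p \neq 2$, the claim follows from Lemma \ref{amlem} and Proposition \ref{pnot2}.

Let $p = 2$. There is $\lambda$ such that every finite-dimensional subspace $Y$ of $X$
carries a Euclidean norm with $\| y \| \leq |y|_Y \leq \lambda \| y \|$ for $y \in Y$.
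Direct these subspaces by inclusion, and take the pointwise limit of $|\cdot|_Y$ along
an ultrafilter refining the order filter. This is an equivalent norm on $X$ that
satisfies the parallelogram law. We may therefore suppose that $Z$ is a Hilbert space,
and the claim follows from Lemma \ref{amlem} and Proposition \ref{pis2}.
\end{proof}

Runde's theorem is the case $p \in (1,\infty)$ of the next statement.

\begin{theorem} \label{main}
For every $p \in [1,\infty]$ and every non-zero $\LL^p$-space $E$, the Banach algebra
$\B(\ell^p(E))$ is not amenable.
\end{theorem}
\begin{proof}
A rank one projection on $E$, applied in each coordinate, projects $\ell^p(E)$ onto a
copy of $\ell^p$. By Proposition \ref{general}, we only have to recall why $\ell^p(E)$
is an $\LL^p$-space. Let $E$ be an $\LL^p_\lambda$-space, and let $F$ be a
finite-dimensional subspace of $\ell^p(E)$. For each $j \in \N$, the $j$-th coordinates
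of the elements of $F$ lie in a subspace $Y_j$ of $E$ that is $\lambda$-isomorphic to
some $\ell^p_{M_j}$. So $F$ lies in the $\ell^p$-sum of the $Y_j$, which is
$\lambda$-isomorphic to $\ell^p$. Since $\ell^p$ is an $\LL^p_\mu$-space for every
$\mu > 1$ (\cite{LP}), it follows that $\ell^p(E)$ is an $\LL^p_{2\lambda}$-space.
\end{proof}

In particular, $\B(\ell^p)$ and $\B(L^p[0,1])$ are not amenable for any
$p \in [1,\infty]$. For $p < \infty$, every infinite-dimensional $\LL^p$-space has a
complemented subspace isomorphic to $\ell^p$ (\cite[Proposition 7.3]{LP}), so that
Proposition \ref{general} also yields:

\begin{corollary} \label{all}
If $p \in [1,\infty)$ and $X$ is an infinite-dimensional $\LL^p$-space, then $\B(X)$ is
not amenable.
\end{corollary}

\begin{rems}
1. The boundedness of the net in Definition \ref{amdef} was never used. The algebras
above thus have no approximate diagonal, bounded or not.

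2. For $X$ as in Proposition \ref{general}, the same proofs show that
$\ell^\infty(\K(X))$ is not amenable, which recovers \cite[Proposition 4.3]{Run}.
Amenability passes to the unitization, so it suffices to consider
$\ell^\infty(\K(X)) + \C 1$. Let the $m$-th coordinate of $u_g$ translate $G_m$ and fix
everything else. In the choice of $Y$ and in the definitions of $\Theta_n$ and
$\phi_m$, replace each element of the algebra by its $m$-th coordinate. Nothing else
changes. Runde's auxiliary criterion \cite[Theorem 3.2]{Run}, which concerns more
general spaces with a basis, is neither used nor reproved here.

3. For $p > 1$, Corollary \ref{all} is stated as \cite[Corollary 3.8]{DN}. In the
version of that preprint available to us, it is deduced from \cite[Theorem 2.5]{DN}.
For an Arens regular Banach algebra $\A$, that theorem asserts that, if
$\A \subset \mathfrak{B} \subset \mathfrak{C} \subset \A^{\ast\ast}$ are closed
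subalgebras, $\A$ is an ideal in $\mathfrak{B}$, and $\mathfrak{C}$ is amenable, then
$\mathfrak{B}$ is amenable. Let $\A = \K(\ell^2 \oplus \ell^2)$, let the scalar matrices
$M_2(\C)$ act on $\ell^2 \oplus \ell^2$, and put
\[
  \mathfrak{C} := \A + M_2(\C)
  \qquad\text{and}\qquad
  \mathfrak{B} := \A + \C \begin{bmatrix} 0 & 1 \\ 0 & 0 \end{bmatrix}.
\]
Then $\mathfrak{C}$ is amenable because $\A$ and $\mathfrak{C}/\A$ are. But
$\mathfrak{B}/\A$ is one-dimensional with zero product, so that $\mathfrak{B}$ is not
amenable. The application in \cite{DN} needs only the case
$\mathfrak{C} = \A^{\ast\ast}$, which is obtained there from the general assertion. The
preprint also announces an alternative argument for the spaces $\ell^p$ alone, which we
have not examined.
\end{rems}

\renewcommand{\baselinestretch}{1.0}
\begin{thebibliography}{Joh2}
\small

\bibitem[AH]{AH} S.\ A.\ Argyros and R.\ G.\ Haydon, A hereditarily indecomposable
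$\LL_\infty$-space that solves the scalar-plus-compact problem. \textit{Acta Math.}\
\textbf{206} (2011), 1--54.

\bibitem[Bun]{Bun} J.\ W.\ Bunce, Finite operators and amenable $C^\ast$-algebras.
\textit{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{56} (1976), 145--151.

\bibitem[Cho]{Cho} Y.\ Choi, A short proof that $\B(L_1)$ is not amenable.
arXiv:2009.04028.

\bibitem[Con]{Con} A.\ Connes, On the cohomology of operator algebras.
\textit{J.\ Funct.\ Anal.}\ \textbf{28} (1978), 248--253.

\bibitem[DN]{DN} M.\ Daws and M.\ Neufang, (Non-)amenability of $\B(E)$ and Banach space
geometry. arXiv:2301.03562.

\bibitem[DR]{DR} M.\ Daws and V.\ Runde, Can $\B(\ell^p)$ ever be amenable?
\textit{Studia Math.}\ \textbf{188} (2008), 151--174.

\bibitem[Joh1]{Joh1} B.\ E.\ Johnson, Cohomology in Banach algebras.
\textit{Mem.\ Amer.\ Math.\ Soc.}\ \textbf{127} (1972).

\bibitem[Joh2]{Joh2} B.\ E.\ Johnson, Approximate diagonals and cohomology of certain
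annihilator Banach algebras. \textit{Amer.\ J.\ Math.}\ \textbf{94} (1972), 685--698.

\bibitem[LP]{LP} J.\ Lindenstrauss and A.\ Pe{\l}czy\'nski, Absolutely summing operators
in $\LL_p$-spaces and their applications. \textit{Studia Math.}\ \textbf{29} (1968),
275--326.

\bibitem[MZ]{MZ} J.\ Marcinkiewicz and A.\ Zygmund, Quelques in\'egalit\'es pour les
op\'erations lin\'eaires. \textit{Fund.\ Math.}\ \textbf{32} (1939), 115--121.

\bibitem[Oza]{Oza} N.\ Ozawa, A note on non-amenability of $\B(\ell_p)$ for $p=1,2$.
\textit{Internat.\ J.\ Math.}\ \textbf{15} (2004), 557--565; arXiv:math/0401122.

\bibitem[Pis]{Pis} G.\ Pisier, On Read's proof that $B(\ell_1)$ is not amenable. In:
\textit{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ \textbf{1850},
Springer, 2004, 269--275.

\bibitem[Rea]{Rea} C.\ J.\ Read, Relative amenability and the non-amenability of
$B(l^1)$. \textit{J.\ Aust.\ Math.\ Soc.}\ \textbf{80} (2006), 317--333.

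\bibitem[Run]{Run} V.\ Runde, $\B(\ell^p)$ is never amenable.
\textit{J.\ Amer.\ Math.\ Soc.}\ \textbf{23} (2010), 1175--1185.

\bibitem[Was]{Was} S.\ Wassermann, On tensor products of certain group
$C^\ast$-algebras. \textit{J.\ Funct.\ Anal.}\ \textbf{23} (1976), 239--254.

\bibitem[Wil]{Wil} R.\ Willett, Property A and graphs with large girth.
\textit{J.\ Topol.\ Anal.}\ \textbf{3} (2011), 377--384.

\end{thebibliography}
\end{document}
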